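\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bm}{\mathbf m}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lin}{Lin}

\begin{document}

\title{Soap bubbles and convex cones: optimal stability with bubbling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
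We study the stability of Alexandrov's Soap Bubble Theorem and of the Heintze-Karcher inequality relative to an arbitrary convex cone in $\RR^N$, allowing bubbling. We require no smoothness of the cone, no regularity of the mixed torsion function, and no uniform regularity of the hypersurface.

At bounded distance from the vertex, we prove Lipschitz closeness to a union of spherical sectors in terms of a one-sided $L^1$ deviation of the mean curvature. Without a bound on the position, we prove stability with exponent $1/2$, uniformly over all convex cones. For $N\ge4$ this exponent cannot be improved, even in a fixed cone. For the Heintze-Karcher inequality we obtain the optimal exponent with a constant depending on $N$ alone.
\end{abstract}

\keywords{Soap Bubble Theorem, Heintze-Karcher inequality, convex cones, bubbling, stability}
\maketitle

\section{Introduction}

Let $\Si\subseteq\RR^N$, $N\ge2$, be any open convex cone with vertex at the origin, and let $\Om$ be a smooth bounded open set, possibly disconnected. We study the shape of $E=\Si\cap\Om$ when the mean curvature $H$ of $\Ga_0=\Si\cap\pa\Om$ is almost constant. Throughout, $E\ne\emptyset$, $\mathcal H^{N-1}(\pa\Om\cap\pa\Si)=0$, $\nu$ is the outer unit normal to $\Om$, and $H=1$ for the unit ball. We set
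$$
R=\frac{N|E|}{|\Ga_0|},\qquad \rho=\Big(\frac{|E|}{|\Si\cap B_1|}\Big)^{1/N}.
$$

For smooth cones, rigidity goes back to \cite{CP,PT}. Poggesi \cite[Theorems 1.1 and 1.2]{Po1} allowed non-smooth cones and proved the optimal estimates
\begin{equation}\label{old}
\big\||x-z|-R\big\|_{L^2(\Ga_0)}\le C\|H_0-H\|_{L^2(\Ga_0)},\qquad
\big\||x-z|^2-r^2\big\|^2_{L^2(\Ga_0)}\le C\Big(\int_{\Ga_0}\frac{dS}H-N|E|\Big),
\end{equation}
for suitable $z$, $r$ and $H_0$; see \cite{PPR} for Serrin's problem. He assumes that the mixed torsion function $u$ of $E$ lies in $W^{1,\infty}\cap W^{2,2}$. His constants involve trace and Poincar\'e constants of $E$ and, in the first estimate, $\|u_\nu\|_\infty$. They degenerate under bubbling, and the optimal exponents in that regime are left open in \cite{Po1}.

For $\Si=\RR^N$, bubbling was quantified with non-sharp exponents in \cite{CM,JN,Po2}; the last paper uses the deviation $\int(1/R-H)^+$. Capillary hypersurfaces in a half-space are treated in \cite{JZ}. The sharp estimates of \cite{JMOS,FZ,GP} concern a single bubble in the whole space; see the survey in \cite{GP}.

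Here we find the optimal rates with bubbling in convex cones. We do not prescribe the contact angle, but include its defect in the deviation. With $d=\dist(\cdot,\Si)$, let
$$
\cA=\limsup_{t\to0^+}\frac1t\int_{\pa\Om\cap\{0<d<t\}}\langle\nu,\na d\rangle^+dS,\qquad
\cD=\int_{\Ga_0}\Big(\frac1R-H\Big)^+dS+\cA .
$$
If $\pa\Si$ is smooth and crossed transversally, then $\cA=\int_{\pa\Ga_0}(\cot\gamma)^+$, where $\cos\gamma=\langle\nu,\nu_\Si\rangle$. In every convex cone, $\cA=0$ for orthogonal or acute contact (Lemma \ref{lem:angle}).

For $z\in\ol\Si$ let $T_z=\bigcup_{t>0}t(\Si-z)$ be the tangent cone, and let $S_r(z)=z+(T_z\cap B_r)$ be the spherical sector with vertex $z$. For a convex cone $T$ we put $\Lin T=\ol T\cap(-\ol T)$. In the first two theorems we dilate so that $R=1$.

\begin{thm}[Lipschitz stability with bubbling]\label{thm:lip}
Let $R=1$, $E\subset B_L$, $\de>0$ and $\cD\le\de$. There are $m\le C$ points $z_i\in\ol\Si$ such that $\Si\cap B_{1/2}(z_i)=S_{1/2}(z_i)$ and
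$$
\Big\|\one_E-\sum_{i=1}^m\one_{S_1(z_i)}\Big\|_{L^1(\RR^N)}+\int_{\Ga_0}\min\Big\{1,\min_i\big||x-z_i|-1\big|\Big\}dS\le C\de ,
$$
where $C$ depends only on $\Si$ and $L$. If $\Si$ is polyhedral, in particular if $N=2$, the assumption $E\subset B_L$ can be weakened to $\rho\le L$.
\end{thm}

In particular, the sectors overlap or leave $\Si$ only in a set of measure at most $C\de$, and their total spherical area is $|\Ga_0|+O(\de)$.

For a single bubble, the first estimate in \eqref{old} holds with no regularity parameter in the constant. Let
$$
\theta_\Si=\min\Big\{2|\Si\cap B_1|,\ \inf_{y\in\ol\Si\setminus\Lin\Si}|T_y\cap B_1|\Big\}.
$$
We have $\theta_\Si>|\Si\cap B_1|$. Indeed, it suffices to consider unit vectors $y\perp\Lin\Si$; then $T_y\supsetneq\Si$, and $|T_y\cap B_1|$ is lower semicontinuous in $y$.

\begin{thm}[Lipschitz stability for the $L^2$-pseudodistance]\label{thm:L2}
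Let $R=1$, $E\subset B_L$, $|E|\le\theta<\theta_\Si$ and $\cA=0$. Let $\bar z$ be the projection on $\Lin\Si$ of the center of mass of $E$, and assume that $H_0:=\frac1{N|E|}\int_{\Ga_0}H\langle x-\bar z,\nu\rangle\,dS\ge1$. Then
$$
\big\||x-\bar z|-1\big\|_{L^2(\Ga_0)}\le\|x-\bar z-\nu\|_{L^2(\Ga_0)}\le C(\Si,L,\theta)\,\|H_0-H\|_{L^2(\Ga_0)} .
$$
\end{thm}

By Minkowski's formula, $H_0$ is the reference constant of \cite{Po1} for the point $\bar z$. The condition $H_0\ge1$ is the gluing condition used there, and it is an equality for orthogonal contact.

The next two estimates are uniform in the cone and in the position of $E$.

\begin{thm}[Uniform stability for the Soap Bubble Theorem]\label{thm:unif}
Let $\de>0$ and $\cD\le\de$. There are finitely many points $z_i\in\RR^N$ such that
$$
\frac1{|E|}\Big\|\one_E-\sum_i\one_{\Si\cap B_R(z_i)}\Big\|_{L^1}^2+R\int_{\Ga_0}\min\Big\{1,\min_i\frac{|x-z_i-R\nu|^2}{R^2}\Big\}dS\le C(N)\rho^2\de .
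$$
\end{thm}

\begin{thm}[Optimal stability for the Heintze-Karcher inequality]\label{thm:HK}
Let $H\ge0$ on $\Ga_0$ and $\cA=0$. Then $\int_{\Ga_0}dS/H\ge N|E|$. If $\de>0$ and $\int_{\Ga_0}dS/H-N|E|\le\de$, there are finitely many balls $B_{r_i}(z_i)$ such that
$$
\frac1{|E|}\Big\|\one_E-\sum_i\one_{\Si\cap B_{r_i}(z_i)}\Big\|_{L^1}^2+\int_{\Ga_0}\min\Big\{1,\min_i\frac{|x-z_i-r_i\nu|^2}{r_i^2}\Big\}\frac{dS}H\le C(N)\de .
$$
\end{thm}

Nearly round ellipsoids inside $\Si$ show that the exponents in Theorems \ref{thm:lip} and \ref{thm:HK} are optimal. One would like Theorem \ref{thm:lip} to hold in every cone under a volume bound alone, as it does in polyhedral cones. This is false in every dimension $N\ge3$, and for $N\ge4$ the square root in Theorem \ref{thm:unif} is unavoidable.

\begin{thm}[Optimality of the exponent $1/2$]\label{thm:sharp}
For each $N\ge3$ there are a convex cone $\Si$, numbers $\de_j\to0^+$ and sets $\Om_j$ of diameter at most $3$, with $\cA_j=0$, $R_j\to1$ and $\|H-1/R_j\|_{L^1(\Ga_0)}\le\de_j$, such that
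$$
\Delta_j:=\inf\Big\|\one_{E_j}-\sum_i\one_{\Si\cap B_{R_j}(z_i)}\Big\|_{L^1}\ge\de_j^{\frac12+\frac1j}.
$$
The infimum is over all finite families in $\RR^N$ if $N\ge4$, and in $\ol\Si$ if $N=3$. Moreover, $\|H-1/R_j\|_{L^2(\Ga_0)}=o(\Delta_j)$.
\end{thm}

Our starting point is Reilly's identity \cite{Re}, arranged as in \cite{MP,Po1}. We apply it to a modified torsion problem, in which the wall is replaced by a log-concave weight and the flux is truncated. The solution is smooth whatever the cone, and its flux is essentially bounded in terms of $\rho$. Weighted Reilly formulas can be found in \cite{KM}, and Newton's inequality for quasilinear operators was used in \cite{CS}.

Section \ref{sec:id} proves the resulting integral inequality. Section \ref{sec:bub} detects the bubbles, using the Poincar\'e inequality on convex sets instead of that on $E$. Theorems \ref{thm:unif} and \ref{thm:HK} are proved in Section \ref{sec:unif}, Theorems \ref{thm:lip} and \ref{thm:L2} in Section \ref{sec:lip}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. Section \ref{sec:rem} records what remains open.

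\section{Integral identities and inequalities}\label{sec:id}

We write $n=N-1$. We use the isoperimetric inequality
\begin{equation}\label{LP}
P(F;\Si)\ge N|\Si\cap B_1|^{1/N}|F|^{1-1/N},\qquad F\subset\Si\text{ bounded},
\end{equation}
valid in every open convex cone \cite{LP,FI}. It gives $R\le\rho$.

\begin{lem}\label{lem:angle}
If $\langle\nu(x),\bm\rangle\le0$ for every $x\in\pa\Om\cap\pa\Si$ and every outer normal $\bm$ to $\Si$ at $x$, then $\cA=0$.
\end{lem}
\begin{proof}
The field $Z=\min\{d,t\}\na d$ is Lipschitz and monotone. Its tangential divergence on $\pa\Om$ is non-negative, and is at least $|\na_{\pa\Om}d|^2$ on $V_t=\pa\Om\cap\{0<d<t\}$. Hence $\int_{V_t}|\na_{\pa\Om}d|^2\le n\int_{\pa\Om}H\langle Z,\nu\rangle=O(t)$. By compactness, $\sup_{V_t}\langle\nu,\na d\rangle^+\to0$. So for small $t$ the part of $V_t$ where $\langle\nu,\na d\rangle>0$ has $|\na_{\pa\Om}d|\ge1/2$, and therefore area $O(t)$.
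\end{proof}

Fix $M\ge4\rho$, and take parameters $k,\tau>0$ and $\epsilon\in(0,1)$. Let $W$ be the mollification at scale $\tau$ of $k(d-\tau)^+$. It is smooth, convex and non-negative, it vanishes on $\ol\Si$, and $|W-kd|\le2k\tau$. Set
$$
w=e^{-W},\qquad d\mu=w\,dx,\qquad d\sigma=w\,dS,\qquad \dv_wZ=w^{-1}\dv(wZ).
$$
Choose a smooth $a_0$ with $a_0(t)=t$ on $[0,M]$, $a_0\le2M$ and $0\le a_0'\le1$. Put $a(t)=(1-\epsilon)a_0(t)+\epsilon t$ and $\Phi(t)=\int_0^ta$. The minimizer $u$ of $\int_\Om(\Phi(|\na u|)+Nu)\,d\mu$ in $W^{1,2}_0(\Om)$ solves
\begin{equation}\label{pb}
\dv_wX=N\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om,\qquad X=a(|\na u|)\frac{\na u}{|\na u|}.
\end{equation}
This equation is smooth and uniformly elliptic, so $u\in C^\infty(\ol\Om)$ by standard regularity theory. By the maximum principle and Hopf's lemma, $u<0$ in $\Om$ and $X=\xi\nu$ on $\pa\Om$ with $\xi>0$. Note that $X=\na u$ wherever $|X|\le M$.

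The symbol $o(1)$ refers to letting $\epsilon\to0$, then $\tau\to0$, then $k\to\infty$, with $\Si,\Om,M$ fixed.

\begin{lem}\label{lem:flux}
The quantities $\mu(\Om\setminus\Si)$, $\int_{\pa\Om}((\xi-2M)^+)^2dS$ and $\int_{\pa\Om\setminus\Ga_0}(1+\xi^2)\,d\sigma$ are $o(1)$. Moreover,
$$
\int_{\Ga_0}\xi\,dS=N|E|+o(1),\qquad \int_{\pa\Om}W_\nu^+\xi^2\,d\sigma\le4M^2\cA+o(1).
$$
\end{lem}
\begin{proof}
Let $0\le f\in W_0^{1,2}(\Om)$. By \eqref{LP} and the coarea formula, $N\int_\Si f\le\rho\int_\Si|\na f|$. If $\mathbf e$ is a unit vector with $B_\kappa(\mathbf e)\subset\Si$, then $\pa_{\mathbf e}d\le-\kappa$ outside $\ol\Si$. Integrating $\pa_{\mathbf e}(fe^{-kd})$ gives $\kappa k\int_{\Om\setminus\Si}fe^{-kd}\le\int|\na f|e^{-kd}$. Thus $N\int f\,d\mu\le2\rho\int|\na f|\,d\mu$ when $k$ is large and $k\tau$ is small.

Testing \eqref{pb} with $u$, and using $a(t)\ge4\rho$ for $t\ge M$, we get
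$$
\int_\Om\langle X,\na u\rangle\,d\mu\le2\rho\int_\Om|\na u|\,d\mu\le\frac12\int_\Om\langle X,\na u\rangle\,d\mu+2\rho M\mu(\Om).
$$
So these integrals are bounded independently of $\epsilon$. Let $V$ be a smooth extension of $\nu$. In $\dv_w\big(\langle V,\na u\rangle X-\Phi(|\na u|)V\big)$ the second derivatives of $u$ cancel, and what remains is bounded by a multiple of $1+\langle X,\na u\rangle$. Since $ta(t)-\Phi(t)\ge\epsilon t^2/2$, the divergence theorem shows that $\epsilon\int_{\pa\Om}u_\nu^2$ stays bounded as $\epsilon\to0$. As $\xi\le2M+\epsilon u_\nu$, we obtain $(\xi-2M)^+\to0$ in $L^2(\pa\Om)$.

Next, $\mu(\Om\setminus\Si)$ and $\sigma(\pa\Om\setminus\Ga_0)$ are $o(1)$ by dominated convergence, and $\int_{\pa\Om}\xi\,d\sigma=N\mu(\Om)$. Finally, as $\tau\to0$,
$$
\int_{\pa\Om}W_\nu^+d\sigma\to k^2\int_0^\infty e^{-kt}\int_{\pa\Om\cap\{0<d<t\}}\langle\nu,\na d\rangle^+dS\,dt ,
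$$
and the upper limit of the right-hand side as $k\to\infty$ is at most $\cA$.
\end{proof}

Define
$$
Y=(\na X)X-X,\qquad q=\dv_wY+2N\one_{\Om\setminus\Si}.
$$
The function $q$ replaces the Cauchy-Schwarz deficit of the Hessian.

\begin{prop}[Fundamental inequalities]\label{prop:fund}
We have $q\ge|\dv_wY|$ in $\Om$, $q\ge N$ in $\Om\setminus\Si$, and $|\na^2u-\mathrm{Id}|^2\le2q$ where $|\na u|<M$. On $\pa\Om$,
\begin{equation}\label{Ynu}
\langle Y,\nu\rangle=n(\xi-H\xi^2)+W_\nu\xi^2 .
\end{equation}
Moreover,
\begin{equation}\label{SBT}
\int_\Om q\,d\mu+\frac nR\int_{\Ga_0}(\xi-R)^2\le n\int_{\Ga_0}\Big(\frac1R-H\Big)\xi^2+4M^2\cA+o(1)\le4nM^2\cD+o(1).
\end{equation}
If $H\ge0$ on $\Ga_0$, $1/H\in L^1(\Ga_0)$ and $\cA=0$, then
\begin{equation}\label{HK}
\int_\Om q\,d\mu+n\int_{\Ga_0}\frac{(1-H\xi)^2}H\le n\Big(\int_{\Ga_0}\frac1H-N|E|\Big)+o(1).
\end{equation}
\end{prop}
\begin{proof}
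Differentiating $\dv X=N+\langle\na W,X\rangle$ along $X$ gives
$$
\dv_wY=\tr\big((\na X)^2\big)-N+\langle\na^2W\,X,X\rangle .
$$
The matrix $\na X$ is the product of a positive definite symmetric matrix and $\na^2u$, so its eigenvalues $\kappa_j$ are real. In $E$ they sum to $N$, and $q=\sum(\kappa_j-1)^2$. In $\Om\setminus\Si$ we have $q\ge N+\sum\kappa_j^2$. The pointwise bounds follow.

On $\pa\Om$ we have $\langle(\na X)\nu,\nu\rangle=\dv X-nH\xi$, which yields \eqref{Ynu}. By Lemma \ref{lem:flux},
$$
\int_\Om q\,d\mu\le n\int_{\Ga_0}(\xi-H\xi^2)+4M^2\cA+o(1).
$$
We conclude using Lemma \ref{lem:flux} again, together with
$$
\xi-H\xi^2=\Big(\frac1R-H\Big)\xi^2-\frac{(\xi-R)^2}R+(R-\xi)=\Big(\frac1H-\xi\Big)-\frac{(1-H\xi)^2}H.\qedhere
$$
\end{proof}

\section{Poincar\'e inequalities and the detection of bubbles}\label{sec:bub}

In this section and the next, $C$ depends only on $N$. On $\ol\Om$ define a center and a radius by
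$$
\zeta=x-\na u,\qquad r=\sqrt{|\na u|^2-2u}>0,\qquad \Psi=(\zeta,r).
$$
Then $u=\frac12(|x-\zeta|^2-r^2)$, and $x=\zeta+r\nu$ on $\pa\Om$. By Proposition \ref{prop:fund},
\begin{equation}\label{dPsi}
X=\na u,\qquad|X|\le r,\qquad|\na\Psi|\le2\sqrt q\qquad\text{where }r<M.
\end{equation}
Let the set $I$ of admissible radii be either $\{R\}$ or $(0,M/4]$. Put
$$
g=\min\{1,\dist(\log r,\log I)\},\qquad \cE=\int_\Om q\,d\mu+\int_{\pa\Om}g^2\xi\,d\sigma .
$$
For $b=(z,s)\in\RR^N\times I$, let $D_b=|\Psi-b|/s$ on $\ol\Om$, and $D_b=\infty$ elsewhere.

Let $\la_0=\sqrt{(N+1)/(N+2)}$ and fix $\la_0<\la_1<\la_2<\la_3<1$, with $\la_2$ so close to $1$ that
\begin{equation}\label{la2}
N(1-t^2)-2t(t-\la_1)\le-(1-\la_1)\qquad\text{for }\la_2\le t\le1 .
\end{equation}
Let $c=c(N)$ be $10^{-4}$ times the least gap between the numbers $\la_0,\dots,\la_3,1$. At a point with $D_b\le40c$ we have $r<M$, and
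\begin{equation}\label{where}
|x-z|>\la_3s\ \text{ if }x\in\pa\Om,\qquad |x-z|\le(\la_0+80c)s\ \text{ if }|\na u|\le\la_0r .
\end{equation}

\begin{prop}\label{prop:bub}
There are finitely many $b_i=(z_i,r_i)\in\RR^N\times I$ such that the sets $U_i=\{D_{b_i}<c\}$ are disjoint and $\phi=\min\{c,\min_iD_{b_i}\}$ satisfies
\begin{equation}\label{phi}
\int_\Om\phi^2d\mu+\int_{\pa\Om}\phi^2\xi\,d\sigma\le C\cE .
\end{equation}
Let $\chi_i=\min\{1,(2-2D_{b_i}/c)^+\}$. For any points $z_i'$ with $|z_i'-z_i|\le cr_i$, each ball $B_{\la_1r_i}(z_i')$ meets $E$, and
\begin{equation}\label{chi}
\int_\Om\Big(1-\sum_i\chi_i\Big)d\mu+\sum_ir_i\int_\Om|\na\chi_i|\,d\mu+\sum_i\int_{\Si\cap B_{\la_2r_i}(z_i')}(1-\chi_i)\,dx\le C\cE .
\end{equation}
\end{prop}
\begin{proof}
{\it Step 1: the radius.} Since $g=1$ where $r\ge M$, \eqref{dPsi} gives $|X||\na g|\le2\sqrt q$. Integrating $\dv_w(g^2X)$ and using Young's inequality, we get $\int_\Om g^2d\mu\le C\cE$.

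{\it Step 2: cells.} Take a maximal family of points $b=(z,s)\in\RR^N\times I$, called cells, such that the balls of $\RR^{N+1}$ with center $b$ and radius $cs/10$ are disjoint. The sets $\{D_b<c\}$ cover $\{g<c/4\}$. The sets $\{D_b<40c\}$ have overlap bounded by $C$, and only finitely many are non-empty. Define
$$
A_b=E\cap\{D_b<c,\ |\na u|\le\la_0r\},\qquad Q_b=\Si\cap B_{\la_3s}(z),\qquad\varepsilon_b=\int_{E\cap\{D_b<40c\}}(q+g^2)\,dx .
$$
Then $A_b\subset Q_b$ and $\sum_b\varepsilon_b\le C\cE$. We discard the cells with $A_b=\emptyset$.

Let $\gamma$ be the piecewise linear cutoff equal to $1$ on $[0,20c]$ and to $0$ on $[40c,\infty)$. Consider the vector-valued function $F=\gamma(D_b)\big(1,(\Psi-b)/s\big)$, extended by zero outside $\ol\Om$. By \eqref{where} it vanishes near $\pa\Om\cap Q_b$, so it is Lipschitz on $Q_b$. On a bounded convex set, the $L^2$ Poincar\'e inequality holds with constant $\operatorname{diam}/\pi$ \cite{PW,Be}. Hence the mean $\bar F=(\theta,v)$ of $F$ on $Q_b$ satisfies
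\begin{equation}\label{poin}
\int_{Q_b}|F-\bar F|^2\le C\varepsilon_b .
\end{equation}

Call $b$ {\it full} if $\theta\ge3/4$ and $|v|\le2c$. If $b$ is not full, then $|F-\bar F|\ge c$ on $A_b$, so $|A_b|\le C\varepsilon_b$.

If $b$ is full, let $b^*=(z^*,s^*)$ be the point of $\RR^N\times I$ nearest to $b+sv$; thus $|b^*-b|\le2cs$. Where $D_b\le20c$,
$$
|\Psi-b^*|\le2|\Psi-b-sv|+\dist(r,I)\le Cs\big(|F-\bar F|+g\big).
$$
In the rest of $Q_b$ we have $|F-\bar F|\ge c$: use the first component if $\gamma(D_b)\le1/2$, and the others if $\gamma(D_b)>1/2$. Therefore
\begin{equation}\label{full}
\int_{Q_b}\min\{c,D_{b^*}\}^2\le C\varepsilon_b .
\end{equation}

{\it Step 3: selection.} Choose a maximal family of full cells for which the balls with center $b^*$ and radius $cs^*$ are disjoint. The $b_i$ are the corresponding points $b^*$. If $\tilde b$ is any full cell, maximality gives a selected cell $b$ with $D_b\le20c$ on $A_{\tilde b}$. Then $A_{\tilde b}\subset Q_b$ by \eqref{where}.

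The {\it core} $K=\{|\na u|\le\la_0r\}$ is thus covered by $\Om\setminus\Si$, by $\{g\ge c/4\}$, by the sets $A_b$ of the cells that are not full, and by the selected $Q_b$. Hence $\int_K\phi^2d\mu\le C\cE$. The claim on $B_{\la_1r_i}(z_i')$ follows from $A_b\ne\emptyset$. The bound for the last sum in \eqref{chi} follows from \eqref{full}.

{\it Step 4: from the core to the boundary.} Let $t=-2u/r^2=1-|\na u|^2/r^2$. Where $r<M$, \eqref{dPsi} gives
$$
\dv_w(tX)\le(N+2)t-2+C\sqrt q ,
$$
and $(N+2)t<1$ outside $K$. The function $\psi=(1-g)\phi$ is supported in $\{r<M\}$, and $|X||\na\psi|+|X||\na\phi|\le C\sqrt q$. Since $t=0$ on $\pa\Om$,
$$
0=\int_\Om\dv_w(\psi^2tX)\,d\mu\le-\int_\Om\psi^2d\mu+C\int_K\psi^2d\mu+C\int_\Om\psi\sqrt q\,d\mu .
$$
Together with $\phi\le\psi+g$, this bounds the first term in \eqref{phi}. Integrating $\dv_w(\phi^2X)$ bounds the second. Finally, $1-\sum\chi_i\le C\phi^2$ and $\sum r_i|\na\chi_i|\le C\phi\sqrt q$, which completes \eqref{chi}.
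\end{proof}

\begin{lem}\label{lem:vol}
Let $|z_i'-z_i|\le cr_i$ and $\beta_i=1-|x-z_i'|^2/r_i^2$. Then
$$
\sum_i\|\chi_i-\one_{B_{r_i}(z_i')}\|_{L^1(\Si)}\le C\cE+C\sum_i\int_{\pa\Om}\chi_i|\beta_i|\,\xi\,d\sigma .
$$
\end{lem}
\begin{proof}
Let $B=B_{r_i}(z_i')$. On $U_i\setminus B$ we have $\langle\na\beta_i^-,X\rangle=2\langle x-z_i',x-\zeta\rangle/r_i^2\ge1$. Integrating $\dv_w(\chi_i\beta_i^-X)$ gives
$$
\int_{\Om\setminus B}\chi_i\,d\mu\le\int_{\pa\Om}\chi_i\beta_i^-\xi\,d\sigma+Cr_i\int_\Om|\na\chi_i|\,d\mu .
$$

For the inner part, pick $y\in\Si\cap B_{\la_1r_i}(z_i')$ and let $Z=\beta_i^+(x-y)$. By convexity, $\langle Z,\nu_\Si\rangle\ge0$ on $\pa\Si$. Also $\dv Z\le C$, and by \eqref{la2} we have $\dv Z\le-(1-\la_1)$ in $B\setminus B_{\la_2r_i}(z_i')$. Integrate $\dv Z$ by parts in $\Si$ against the non-negative function $1-\chi_i$, which jumps only across $\Ga_0$. This gives
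$$
\int_{\Si\cap B}(1-\chi_i)\le C\int_{\Si\cap B_{\la_2r_i}(z_i')}(1-\chi_i)+Cr_i\int_E|\na\chi_i|+Cr_i\int_{\Ga_0}\chi_i\beta_i^+ .
$$
On $U_i\cap\pa\Om$ we have $r_i\le2\xi$. Now sum over $i$ and use \eqref{chi}.
\end{proof}

\section{Stability with dimensional constants}\label{sec:unif}

On $U_i\cap\pa\Om$ we have $x=\zeta+r\nu$, so
\begin{equation}\label{gauss}
|x-z_i-r_i\nu|\le2r_i\phi .
\end{equation}
With $z_i'=z_i$ this gives $|\beta_i|\le C\phi$ there. Also $\int_{\pa\Om}\xi\,d\sigma=N\mu(\Om)\le N|E|+\cE$. Hence Lemma \ref{lem:vol}, \eqref{phi}, \eqref{chi} and the Cauchy-Schwarz inequality yield
\begin{equation}\label{sqrt}
\Big\|\one_E-\sum_i\one_{\Si\cap B_{r_i}(z_i)}\Big\|_{L^1}^2\le C|E|\,\cE\qquad\text{if }\cE\le|E| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
Take $M=4\rho$ and $I=\{R\}$. On $\Ga_0$,
\begin{equation}\label{elem}
g^2\xi\le C\frac{(\xi-R)^2}R,\qquad R\le2\xi+4\frac{(\xi-R)^2}R .
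\end{equation}
By \eqref{SBT} we can choose $k,\tau,\epsilon$ so that $\cE+R^{-1}\int_{\Ga_0}(\xi-R)^2\le C\rho^2\de$. If $\cE\le|E|$, the conclusion follows from \eqref{phi} and \eqref{gauss}--\eqref{elem}. Otherwise the empty family works, because $R|\Ga_0|=N|E|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HK}]
We may assume $1/H\in L^1(\Ga_0)$, and then \eqref{HK} gives the Heintze-Karcher inequality. Take $I=(0,M/4]$, with $M\ge4\rho$ so large that $\int_{\Ga_0\cap\{H<8/M\}}1/H\le\de$. On $\Ga_0$, $g>0$ implies $\xi>M/4$. Distinguishing the cases $H\xi\ge2$ and $H\xi<2$ for the first inequality, we have
$$
g^2\xi\le2\frac{(1-H\xi)^2}H+\frac2H\one_{\{H<8/M\}},\qquad \frac1H\le2\xi+4\frac{(1-H\xi)^2}H .
$$
By \eqref{HK} we can arrange that $\cE+\int_{\Ga_0}(1-H\xi)^2/H\le C\de$. We conclude as before.
\end{proof}

\section{Lipschitz stability}\label{sec:lip}

We write $\|\varphi\|_{\rm Lip}$ for the sum of the supremum norm and the Lipschitz constant. Let $Q$ be a bounded convex domain, and let $v\in W^{1,2}(Q)$ solve weakly $\Delta v=f$ with homogeneous Neumann condition. We use two known estimates:
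\begin{equation}\label{known}
\|\na^2v\|_{L^2(Q)}\le\|f\|_{L^2(Q)},\qquad\|\na v\|_{L^\infty(Q)}\le C(Q)\|f\|_{L^\infty(Q)} .
\end{equation}
For the first see \cite[Theorem 3.1.1.1 and Section 3.2.1]{Gr}. The second is due to Maz'ya \cite{Ma}.

\begin{lem}\label{lem:lin}
Let $T$ be an open convex cone and $A=T\cap\{1/4<|x|<1/2\}$. Let $f$ be Lipschitz on $A$. Assume that
$$
\|\langle x,\na f\rangle-f\|_{L^1(A)}\le\de,\qquad\Big|\int_A\langle\na f,\na\varphi\rangle\Big|\le\de\|\varphi\|_{\rm Lip}
$$
for all Lipschitz $\varphi$ supported in $\{1/4<|x|<1/2\}$. Then $\|f-\langle\ell,x\rangle\|_{L^1(A)}\le C(T)\de$ for some $\ell\in\Lin T$.
\end{lem}
\begin{proof}
Let $\omega=T\cap\pa B_1$, and let $\mathcal K$ be the space of Neumann eigenfunctions of $\omega$ with eigenvalue $n$. We first show that each $\psi\in\mathcal K$ has the form $\langle\ell,\cdot\rangle$ with $\ell\in\Lin T$; compare \cite{Es} for smooth $\omega$.

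The $1$-homogeneous extension $v$ of $\psi$ is harmonic, with homogeneous Neumann condition. For a radial $\gamma\in C_c^\infty(B_1\setminus\{0\})$, write $\na^2(\gamma v)=\gamma\na^2v+S$. Since $\na^2v$ is traceless and annihilates $x$, it is orthogonal to $S$. The first estimate in \eqref{known}, on $T\cap B_1$, thus gives
$$
\int_T\gamma^2|\na^2v|^2\le\int_T\big((\tr S)^2-|S|^2\big).
$$
The last integrand is a combination of $\psi^2$ and $|\na_\omega\psi|^2$ with radial coefficients. As $\int_\omega|\na_\omega\psi|^2=n\int_\omega\psi^2$, its integral is $c_\gamma\int_\omega\psi^2$, with $c_\gamma$ independent of $T$ and $\psi$. The case $T=\RR^N$, $v=x_1$ shows that $c_\gamma=0$. So $v=\langle\ell,x\rangle$, and the Neumann condition gives $\ell\in\Lin T$.

Now take $0\le\gamma\in C_c^\infty((1/4,1/2))$ with $\int\gamma s^{n-1}ds=1$, and set $\bar f(\vartheta)=\int\gamma(s)f(s\vartheta)s^{n-2}ds$. By the first assumption, both $f/s$ and $\pa_sf$ are within $C\de$ of $\bar f$ in $L^1(A)$. Since $\int\gamma's^nds=-n$, the second assumption with $\varphi=\gamma(s)\psi(\vartheta)$ gives
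\begin{equation}\label{dual}
\Big|\int_\omega\big(\langle\na\bar f,\na\psi\rangle-n\bar f\psi\big)\Big|\le C\de\|\psi\|_{\rm Lip}.
\end{equation}
Let $\Pi$ be the orthogonal projection on $\mathcal K$, and let $j=\operatorname{sign}(\bar f-\Pi\bar f)$. Let $\psi\perp\mathcal K$ solve the Neumann problem $-\Delta_\omega\psi-n\psi=j-\Pi j$. The Fredholm alternative and Moser's iteration give $\|\psi\|_\infty\le C(T)$. The second estimate in \eqref{known}, applied on $T\cap B_1$ to $\gamma(s)\psi(\vartheta)$, then gives $\|\psi\|_{\rm Lip}\le C(T)$. For this $\psi$, the left-hand side of \eqref{dual} is $\|\bar f-\Pi\bar f\|_{L^1(\omega)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Constants now depend on $\Si$ and $L$. In both cases $\rho\le L$, so $|\Ga_0|=N|E|\le C$. We may assume that $\de$ is small, since otherwise the empty family works. As in the proof of Theorem \ref{thm:unif}, take $M=4\rho$ and $I=\{1\}$, and make all $o(1)$ terms smaller than $\de$. Then $\cE\le C\de$.

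Each $\Si\cap B_{\la_2}(z_i)$ contains a translate of $\Si\cap B_{\la_2-\la_1}$. By \eqref{chi}, $\int_E\chi_i\ge1/C$, so there are at most $C$ bubbles. Fix one of them and write $\chi=\chi_i$, $U=U_i$, $p=r^2$.

{\it Step 1: a harmonic function.} For $|z-z_i|\le c$ let $h=\frac12(|x-z|^2-1)-u$. On $U$ we have $\na h=\zeta-z$ and $|h|\le10|\Psi-(z,1)|\le20c$. Therefore
\begin{equation}\label{h2}
\int_U(h^2+|\na h|^2)\,d\mu\le C\cE+C|z-z_i|^2 .
\end{equation}
Expanding $p=|\na u|^2-2u$ gives
\begin{equation}\label{hom}
\langle x-z,\na h\rangle-h=\tfrac12\big(|\na h|^2-(p-1)\big),\qquad \langle\na u,\na h\rangle-h=-\tfrac12\big(|\na h|^2+(p-1)\big).
\end{equation}

Let $\varphi$ be Lipschitz with compact support in $B_{\la_2}(z)$. Then $\chi\varphi=0$ on $\pa\Om$, so $\int_\Om\dv_w(\chi\varphi X)\,d\mu=0$. Subtract this from $\int_\Si\dv(\varphi\,(x-z))$, and use \eqref{chi} and $\mu(\Om\setminus\Si)\le\cE$. We obtain
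\begin{equation}\label{neu}
\int_{\pa\Si}\varphi\langle x-z,\nu_\Si\rangle=\int_\Si\dv(\varphi\,(x-z))=\int_\Si\langle\na(\chi h),\na\varphi\rangle+O(\cE\|\varphi\|_{\rm Lip}).
\end{equation}
For $z=z_i$, by \eqref{h2} and \eqref{chi}, this says
\begin{equation}\label{con}
\Big|\int_\Si\dv(\varphi\,(x-z_i))\Big|\le C\sqrt\cE\,\|\varphi\|_{\rm Lip}.
\end{equation}

{\it Step 2: the center is close to a vertex.} We claim that there is a finite family $\mathcal T$ of convex cones, depending only on $\Si$ and $L$, with the following property. If $\cE$ is small, there are $T\in\mathcal T$ and $z_0\in B_{1/20}(z_i)$ such that $\Si$ coincides with $z_0+T$ in $B_{4/5}(z_0)$.

Suppose first that $E\subset B_L$. Let $\mathcal Z$ be the compact set of points $z_0\in\ol B_{L+1}$ such that $d(z_0)\le\la_1$ and $\langle x-z_0,D\one_\Si\rangle=0$ in $B_{\la_2}(z_0)$. For such $z_0$, the function $\one_\Si$ is constant along rays from $z_0$ in that ball. Hence $z_0\in\ol\Si$, and $\Si$ coincides with $z_0+T_{z_0}$ there; note that $\la_2>4/5$. By \eqref{con} and compactness, $\dist(z_i,\mathcal Z)\to0$ uniformly as $\cE\to0$. It remains to cover $\mathcal Z$ by finitely many balls of radius $1/20$ centered in $\mathcal Z$.

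Suppose next that $\Si=\bigcap_l\{\langle x,\bm_l\rangle<0\}$ is polyhedral, with $|\bm_l|=1$. Let $\mathcal T$ consist of the cones defined by subsets of these inequalities. Consider a sequence of bubbles with $\cE\to0$, along which $-\langle z_i,\bm_l\rangle\to t_l\in[-1,\infty]$. The polyhedron $\bigcap_l\{\langle x,\bm_l\rangle<t_l\}$ contains a translate of $\Si$ with vertex in $\ol B_{\la_1}$. By \eqref{con} it coincides in $B_{\la_2}$ with its tangent cone at $0$, namely $T=\bigcap_{t_l=0}\{\langle x,\bm_l\rangle<0\}$. The other inequalities therefore hold strictly on $\ol T\cap\ol B_{4/5}$. So the claim holds eventually, with $z_0$ the projection of $z_i$ on $\bigcap_{t_l=0}\bm_l^\perp$.

For $\varphi$ supported in $B_{1/2}(z_0)$, \eqref{con} bounds $\int_{z_0+\pa T}\varphi\langle z_0-z_i,\nu_\Si\rangle$. Its supremum over $\|\varphi\|_{\rm Lip}\le1$ is a seminorm of the vector $z_0-z_i$, with kernel $\Lin T$. Hence the projection $z$ of $z_i$ on $z_0+\Lin T$ satisfies
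\begin{equation}\label{vertex}
|z-z_i|\le C\sqrt\cE,\qquad\Si\cap B_{3/4}(z)=z+(T\cap B_{3/4}).
\end{equation}

{\it Step 3: a linear bound for the radius.} We show that
\begin{equation}\label{pL1}
\int_{\pa\Om}|\xi-1|\,d\sigma+\int_\Om\chi|p-1|\,d\mu\le C\de .
\end{equation}
Let $\gamma$ be smooth and non-decreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[1+s,\infty)$, where $0<s<1$. Where $r<M$ we have $\na p=2Y$. Integrate $\dv_w(\gamma(p)Y)$, and use \eqref{Ynu}, Lemma \ref{lem:flux} and $|\dv_wY|\le q$. We find
\begin{equation}\label{kato}
n\int_{\pa\Om}\gamma(p)\,\xi(\xi-1)\,d\sigma+\frac12\int_\Om\gamma'(p)|\na p|^2d\mu\le C\de ,
\end{equation}
where both integrands are non-negative. Letting $s\to0$ bounds $\int(\xi-1)^+d\sigma$. Since $\int(\xi-1)\,d\sigma=o(1)$, the first part of \eqref{pL1} follows.

Now let $\Theta(p)=\int_1^p(2\gamma-1)$. On $U$ we have $\langle X,\na p\rangle=2\langle\na u,Y\rangle$, so
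$$
\dv_w\big(\chi\Theta X-2u\chi\Theta'Y\big)=N\chi\Theta+\Theta\langle X,\na\chi\rangle-2u\dv_w(\chi\Theta'Y).
$$
The last two terms are bounded by $C(|\na\chi|+q+\gamma'|\na p|^2)$. The boundary integrand is $\chi\Theta\xi\le C|\xi-1|$. By \eqref{kato} and \eqref{chi}, $\int\chi\Theta\,d\mu\le C\de$. Since $\Theta\to|p-1|$ as $s\to0$, \eqref{pL1} is proved.

{\it Step 4: a linear bound inside the bubble.} Take $z$ as in \eqref{vertex}, and let $A=\Si\cap\{1/4<|x-z|<1/2\}$. By \eqref{h2}, \eqref{hom}, \eqref{neu}, \eqref{pL1} and \eqref{chi}, the function $\chi h$ satisfies the assumptions of Lemma \ref{lem:lin} on $A$, with $C\de$ in place of $\de$. Let $\ell\in\Lin T$ be the resulting vector. By \eqref{h2}, $|\ell|\le C\sqrt\de$.

Put $z'=z+\ell$. Then $z'\in\ol\Si$, $T=T_{z'}$ and $\Si\cap B_{1/2}(z')=S_{1/2}(z')$. From now on $h$ is the function of Step 1 with center $z'$; it equals the previous one minus $\langle\ell,x-z\rangle-|\ell|^2/2$. Thus
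\begin{equation}\label{hL1}
\int_A\chi|h|\le C\de,\qquad\int_U|\na h|^2d\mu\le C\de .
\end{equation}

{\it Step 5: propagation to the boundary.} Let $t=1+2u=|x-z'|^2-2h$, so that $|\na u|^2=t+(p-1)$, and $t=1$ on $\pa\Om$. Every point of $U\cap\Si$ at which $t$ or $|x-z'|^2$ lies in $[1/8,1/5]$ belongs to $A$. For a fixed smooth function $G$, \eqref{hom}, \eqref{pL1}, \eqref{hL1} and \eqref{chi} give
\begin{align}
G(1)\int_{\pa\Om}\chi|h|\,\xi\,d\sigma&=\int_\Om\dv_w\big(\chi|h|G(t)X\big)d\mu=\int_\Om\chi|h|\big((N+1)G+2tG'\big)d\mu+O(\de),\label{G1}\\
G(1)\int_{\pa\Om}\chi\,\xi\,d\sigma&=\int_\Om\dv_w\big(\chi G(t)X\big)d\mu=\int_\Om\chi\big(NG+2tG'\big)d\mu+O(\de).\label{G2}
\end{align}

In \eqref{G1} take $G=0$ for $t\le1/8$ and $G=t^{-(N+1)/2}$ for $t\ge1/5$. The last integrand vanishes in $\Si\setminus A$, so
\begin{equation}\label{bdry}
\int_{\pa\Om}\chi\,\big||x-z'|^2-1\big|\,\xi\,d\sigma\le C\de .
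\end{equation}

In \eqref{G2} take $G=1/N$ for $t\le1/8$ and $G=(1-t^{-N/2})/N$ for $t\ge1/5$. Then $G(1)=0$, and $NG+2tG'=1-\kappa(t)$ with $\kappa$ supported in $[1/8,1/5]$. By \eqref{hL1} and \eqref{chi},
\begin{equation}\label{mass}
\int_E\chi=\int_E\chi\kappa(t)+O(\de)=\int_T\kappa(|x|^2)\,dx+O(\de)=|T\cap B_1|+O(\de).
\end{equation}
The last equality is the divergence theorem for $G(|x|^2)x$ in $T\cap B_1$.

Do this for each bubble, obtaining points $z_i'$. Lemma \ref{lem:vol} and \eqref{bdry} give $\|\chi_i-\one_{B_1(z_i')}\|_{L^1(\Si)}\le C\de$. Since $\Si\cap B_1(z_i')\subset S_1(z_i')$, \eqref{mass} gives $|S_1(z_i')\setminus\Si|\le C\de$. With \eqref{chi}, this is the volume estimate for the points $z_i'$. The boundary estimate follows from \eqref{bdry} and from $\int_{\Ga_0}(1-\sum\chi_i)\le C\int_{\Ga_0}\phi^2\le C\de$, which is a consequence of \eqref{phi} and \eqref{elem}.
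\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
We may assume that $\|H_0-H\|_{L^2}$ is small. Since $H_0\ge1$, we then have $\cD\le\de$ for a small fixed $\de=\de(\Si,L,\theta)$, and the previous proof applies. It gives $\sum_i|T_{z_i'}\cap B_1|=|E|+O(\de)<\theta_\Si$. As $|E|\ge|\Si\cap B_1|$, there is exactly one bubble, and $z_1'\in\Lin\Si$. So $T=\Si$, and the point $z$ in \eqref{vertex} lies in $\Lin\Si$.

Let $\mathcal F=\int_\Om q\,d\mu+n\int_{\Ga_0}(\xi-1)^2$, so that $\cE\le C\mathcal F+o(1)$. The center of mass of $\Si\cap B_1(z)$ projects to $z$. Hence \eqref{sqrt} and \eqref{vertex} give $|\bar z-z_1|\le C\sqrt\cE$. By \eqref{gauss}, \eqref{phi}, \eqref{elem} and $E\subset B_L$,
\begin{equation}\label{L2}
\int_{\Ga_0}|x-\bar z-\nu|^2\le C\mathcal F+o(1).
\end{equation}

We close the estimate as in \cite{Po1}. Since $\int_{\Ga_0}\langle x-\bar z,\nu\rangle=N|E|$, the definition of $H_0$ gives $\int_{\Ga_0}(H_0-H)\langle x-\bar z,\nu\rangle=0$. Let $\bar\xi=\min\{\xi,2M\}$. Then $|\bar\xi^2-\langle x-\bar z,\nu\rangle|\le C|\xi-1|+|x-\bar z-\nu|$. By \eqref{SBT}, Lemma \ref{lem:flux} and \eqref{L2},
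$$
\mathcal F\le n\int_{\Ga_0}(H_0-H)\big(\bar\xi^2-\langle x-\bar z,\nu\rangle\big)+o(1)\le C\|H_0-H\|_{L^2}\sqrt{\mathcal F}+o(1).
$$
Thus $\mathcal F\le C\|H_0-H\|_{L^2}^2+o(1)$, and \eqref{L2} concludes the proof.
\end{proof}

\section{Optimality}\label{sec:sharp}

For $N\ge4$, the examples deform a sphere along a Jacobi field that is not a translation. The wall of a circular cone can follow this deformation and remain convex, at a cost of second order.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix $0<\alpha<1/100$. In Steps 1--4, constants depend on $\alpha$, and $\eta>0$ is small.

{\it Step 1: a model in a cylinder, for $N\ge4$.} Write $x=(y,x'')\in\RR^3\times\RR^{N-3}$. The vectors
$$
\gamma(\vartheta)=(\cos\alpha\cos\vartheta,\cos\alpha\sin\vartheta,\sin\alpha),\qquad\bm(\vartheta)=(\sin\alpha\cos\vartheta,\sin\alpha\sin\vartheta,-\cos\alpha)
$$
are the generators and the outer normals of a circular cone in $\RR^3$. The function
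$$
v(y)=\frac{(y_1^2-y_2^2)(2|y|+y_3)}{(|y|+y_3)^2}
$$
is $1$-homogeneous, not linear, and harmonic away from the half-line $\{y_1=y_2=0,\ y_3\le0\}$. (In spherical coordinates it is $|y|\tan^2(\theta/2)(2+\cos\theta)\cos2\vartheta$.) Let
$$
f(\vartheta)=\langle\na v(\gamma(\vartheta)),\bm(\vartheta)\rangle,\qquad K=\{x:\langle y,\bm(\vartheta)\rangle<\eta f(\vartheta)\text{ for all }\vartheta\},\qquad\varrho=\eta+|y| .
$$
The convex set $K$ lies between two translates, by $O(\eta)$, of the cylinder over the circular cone. So $y_3+C_1\eta$ is comparable to $\varrho$ on $\ol K$, for a suitable $C_1$.

Let $V\in C^\infty(\RR^3)$ agree with $v$ on $\{y_3\ge0,\ |y|\ge1\}$. Near $\ol K\cap\ol B_2$ define
$$
F=\tfrac12|x|^2-\eta^2V(y/\eta)+C_2\eta^2\log(y_3+C_1\eta).
$$
By a cutoff, extend $F$ to a smooth function that is $C^1$-close to $|x|^2/2$. Let $\Om=\{F<1/2\}$, which is a smooth $C^1$-small perturbation of $B_1$.

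At $x\in\pa K$, each outer normal is a non-negative combination of those $\bm(\vartheta)$ for which $\langle y,\bm\rangle=\eta f$. For such $\vartheta$ we also have $\langle y,\bm'\rangle=\eta f'$. Hence $y=s\gamma(\vartheta)+O(\eta)$ with $s\ge0$. As $\na v$ is $0$-homogeneous, $\langle\na V(y/\eta),\bm\rangle=f(\vartheta)+O(\eta/\varrho)$. So, for $C_2$ large,
\begin{equation}\label{acute}
-C\eta^2/\varrho\le\langle\na F,\bm(\vartheta)\rangle<0\qquad\text{for all such }\vartheta,\text{ on }\pa K\cap B_2 .
\end{equation}
Thus $\pa\Om$ meets $\pa K$ transversally and at a strictly acute angle.

Using $\Delta v=0$, $\langle y,\na v\rangle=v$ and $\na^2v\,y=0$, we find on $K\cap B_2$
$$
\Delta F=N+O(\eta^2/\varrho^2),\qquad|\na F|^2=2F+O(\eta^2/\varrho).
$$
On $K\cap\pa\Om$ the $y$-component of $\na F$ is $y+O(\eta)$, so $\langle\na^2F\,\nu,\nu\rangle=1+O(\eta^2/\varrho^2)$. Hence $H=1+O(\eta^2/\varrho^2)$ there.

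The set $\{y=0\}$ has codimension $3$ in $\RR^N$ and meets $\pa\Om$ transversally. So the integrals of $\varrho^{-2}$ over $\Om$ and $\pa\Om$ are bounded, and that of $\varrho^{-4}$ over $\pa\Om$ is $O(1/\eta)$. The integral of $\varrho^{-1}$ over $\pa K\cap B_2$ is bounded too. Integrating $\Delta F$ over $K\cap\Om$ and using \eqref{acute}, we obtain $N|K\cap\Om|=|K\cap\pa\Om|+O(\eta^2)$. Therefore, relative to $K$,
\begin{equation}\label{model}
R=1+O(\eta^2),\qquad\|H-1/R\|_{L^1}\le C\eta^2,\qquad\|H-1/R\|_{L^2}\le C\eta^{3/2}.
\end{equation}

{\it Step 2: a model for $N=3$.} Let $K=\{x_2>|x_1|\tan\alpha,\ x_2>\eta\}$ and $\Om=B_1(-\eta^2e_2)$. The quantity $\langle x+\eta^2e_2,\nu_K\rangle$ is negative on all three faces. It is $O(\eta^2)$ on the slanted ones, and $O(\eta)$ on the horizontal one, whose width is $O(\eta)$. So the contact is strictly acute, and \eqref{model} holds again.

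{\it Step 3: from cylinders to cones.} In the definition of $K$, replace $\eta$ by $\eta x_N/\Lambda$. This gives a convex cone $\Si'$ with vertex at the origin. As $\Lambda\to\infty$, $\Si'-\Lambda e_N$ converges locally to $K$. So for $\Lambda$ large, depending on $\eta$, the pair $(\Si',\Om+\Lambda e_N)$ still has transversal, strictly acute contact and satisfies \eqref{model}. By Lemma \ref{lem:angle}, $\cA=0$. Moreover,
\begin{equation}\label{wide}
\Si'\supset\{\langle x,\mathbf e\rangle>2\alpha|x|\},
\end{equation}
where $\mathbf e=e_3$ if $N\ge4$ and $\mathbf e=e_2$ if $N=3$.

{\it Step 4: the lower bound.} Let $\Si$ be any convex cone that agrees with $\Si'$ in $B_{10}(\Lambda e_N)$, and translate $\Lambda e_N$ to the origin. We claim that the infimum in the theorem is at least $c_\alpha\eta$ for small $\eta$. Suppose instead that some families of balls give an error $o(\eta)$ along a sequence $\eta\to0$.

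Let $O$ be a small fixed ball around $\mathbf e$. Each ball meeting $O$ has volume at least $1/C$ inside $\Si$, so boundedly many balls meet $O$. We may assume that they converge. Choose a ball $O'\subset O$, centered on $\pa B_1$, whose closure avoids all limit spheres other than $\pa B_1$. In $O'$ the sum of the indicator functions tends to $\one_{B_1}$. So eventually exactly one ball $B_R(z)$ meets $O'$, and $z\to0$.

In $O'$, the surfaces $\pa B_R(z)$ and $\pa\Om$ are the radial graphs of $1+\langle z,\cdot\rangle+O(\eta^2+|z|^2)$ and $1+\eta v+O(\eta^2)$, where $v$ is to be read as $0$ if $N=3$. For $N\ge4$, the analytic function $v$ is not linear on any open piece of the sphere. So the error is at least $(\eta+|z|)/C$, a contradiction. For $N=3$ we get $|z|=o(\eta)$. This contradicts $z\in\ol\Si$, since $\dist(0,\ol\Si)\ge\eta/2$.

{\it Step 5: a single cone.} For $j\ge1$ let $\omega_j=(\cos2^{-j},\sin2^{-j},0,\dots,0)$, $\mathbf p_j=(e_N+\omega_j)/\sqrt2$ and $\mathbf n_j=(e_N-\omega_j)/\sqrt2$. Then $\langle\mathbf p_j,\mathbf n_j\rangle=0$ and
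$$
\langle\mathbf p_j,\mathbf n_i\rangle\ge(4^{-i}+4^{-j})/40\qquad\text{for }i\ne j .
$$
Let $\Si_j$ be the cone $\Si'$ with parameters $\alpha_j=4^{-j}/100$, $\eta_j$ and $\Lambda_j$, rotated so that $(e_N,\mathbf e)$ goes to $(\mathbf p_j,\mathbf n_j)$. Let $\Om_j$ be the correspondingly rotated set, and let $\Si$ be the interior of $\bigcap_j\Si_j$.

By \eqref{wide}, a fixed conical neighborhood of $\mathbf p_j$ lies in $\Si_i$ for all $i\ne j$. So for $\Lambda_j$ large, $\Si$ agrees with $\Si_j$ in $B_{10}(\Lambda_j\mathbf p_j)$. Then $\Delta_j\ge c_{\alpha_j}\eta_j$, and \eqref{model} allows us to take $\de_j=C_{\alpha_j}\eta_j^2$. Choosing each $\eta_j$ small enough proves the theorem.
\end{proof}

\section{Additional remarks}\label{sec:rem}

The constants in Theorems \ref{thm:unif} and \ref{thm:HK} can be computed from the proofs. Those in Theorems \ref{thm:lip} and \ref{thm:L2} come partly from compactness and, unlike those of \cite{Po1}, are not explicit.

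Theorems \ref{thm:lip} and \ref{thm:sharp} show that Lipschitz closeness to sectors holds in every convex cone under a volume bound alone exactly when $N=2$. If the centers may leave $\ol\Si$, the optimal exponent for the volume distance in general cones is $1$ for $N=2$ and $1/2$ for $N\ge4$. For $N=3$ with free centers, Theorem \ref{thm:unif} gives $1/2$, and we do not know whether this can be improved.

\end{document}
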